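\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\textbf{A sharp regularity threshold for Hessian equations with singular measures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In dimensions three and higher, two point masses can force a solution of the Monge-Amp\`ere equation to be singular along the segment between them. We determine when the $k$-Hessian equation in $\R^n$, $k<n$, behaves in a similar way. An entire solution with superlinear growth is smooth off the support of the singular part of its measure whenever this support is compact and is covered by countably many $C^1$ submanifolds of dimension less than $n-k$. No condition on the size or the distribution of the mass is needed. The dimension is optimal for every $k\ge3$: a measure on an $(n-k)$-sphere can make the solution singular on the whole disc that the sphere bounds. The proof rests on a maximum principle for the singular set and a removability theorem for that principle.

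For point masses we also obtain a local regularity theorem. It gives smoothness for the Dirichlet problem and for infinitely many masses, and $C^{1,1}$ regularity of Green's functions with several poles.

\medskip
\noindent{\it Keywords}: Hessian equation, Hessian measure, entire solution, isolated singularity, singular set.

\medskip
\noindent{\it MSC (2020)}: Primary 35J60; Secondary 35B65, 35J96.
\end{abstract}

\section{Introduction}

Suppose that the right-hand side of a Hessian equation is smooth and positive, except for a measure concentrated on a small set. Must the solution be smooth away from that set, or can the measure create singularities at a distance?

To make the question precise, let $n\ge3$, and let $\sigma_k(N)$ be the $k$-th elementary symmetric function of the eigenvalues of a symmetric $n\times n$ matrix $N$. Put $\Gamma_k=\{N:\sigma_1(N),\dots,\sigma_k(N)>0\}$. An upper semicontinuous function $u\not\equiv-\infty$ is \emph{$k$-convex} if $D^2u\in\overline\Gamma_k$ in the viscosity sense. Trudinger and Wang \cite{TW1,TW2} associated with such a function its Hessian measure $\mu_k[u]$, which equals $\sigma_k(D^2u)\ud x$ if $u\in C^2$. By a \emph{solution} of
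\begin{equation}\label{eq:main}
\sigma_k(D^2u)=f
\end{equation}
in an open set we mean a continuous $k$-convex function with $\mu_k[u]=f\ud x$. We denote Lebesgue measure by $\LL$ and the volume of the unit ball by $\omega_n$.

For the Monge-Amp\`ere equation, $k=n$, singularities at a distance do occur. Mooney \cite{Mo1} and Mooney-Rakshit \cite{MR} constructed entire solutions with finitely many point masses that are singular along segments and polyhedra spanned by the masses. Jin, Tu and Xiong \cite{JTX2} excluded this when the total mass is small compared with the distances between the points.

For $3\le k\le n-1$, equation \eqref{eq:main} has no interior regularity either, by the examples of Urbas \cite{U}. One might therefore expect a similar condition to be necessary. To our knowledge the question was undecided in this range, even for two point masses. We show that the answer depends only on the dimension of the set carrying the mass.

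Call a set \emph{$k$-thin} if it is contained in a countable union of $C^1$ submanifolds of dimension at most $n-k-1$. Countable sets are $k$-thin for every $k<n$.

\begin{Theorem}\label{thm:entire}
Let $2\le k\le n-1$, let $\Sigma\subset\R^n$ be compact and $k$-thin, and let $f$ be smooth and positive in $\R^n\setminus\Sigma$. Let $u$ solve \eqref{eq:main} in $\R^n\setminus\Sigma$. Suppose that, for some smooth $k$-convex function $w$ on $\R^n$ (for instance $w=0$),
\begin{equation}\label{eq:growth}
\lim_{|x|\to\infty}\frac{u(x)-w(x)}{|x|}=+\infty .
\end{equation}
Then $u\in C^\infty(\R^n\setminus\Sigma)$.
\end{Theorem}

Nothing is assumed about the behavior of $u$ or $f$ at $\Sigma$. In particular, the theorem applies to arbitrary measures on $\Sigma$.

\begin{Theorem}\label{thm:existence}
Let $2\le k\le n-1$. Let $\nu$ be a finite nonnegative measure with compact support, and let $P$ be a quadratic polynomial with $D^2P\in\Gamma_k$ and $\sigma_k(D^2P)=1$. Then there is a $k$-convex function $u$ such that
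\begin{equation}\label{eq:global}
\mu_k[u]=\LL+\nu\quad\text{in }\R^n,\qquad \lim_{|x|\to\infty}(u-P)(x)=0 .
\end{equation}
If $\operatorname{supp}\nu$ is $k$-thin, then every such $u$ is smooth in $\R^n\setminus\operatorname{supp}\nu$.
\end{Theorem}

The dimension $n-k-1$ cannot be increased.

\begin{Theorem}\label{thm:sharp}
Let $3\le k\le n-1$. There are $P$, a measure $\nu$ supported on a round $(n-k)$-sphere, and a solution of \eqref{eq:global} that is not $C^2$ near any point of the $(n-k+1)$-dimensional disc bounded by the sphere.
\end{Theorem}

For $k=n$, an $(n-k)$-sphere is a pair of points and the disc is a segment. Mooney's two-point example is thus the last member of this family. It is the only member in which point masses suffice.

Theorem \ref{thm:entire} comes from a local statement. The \emph{singular set} of a solution consists of the points near which it is not $C^\infty$. We say that a relatively closed subset $Z$ of an open set $O$ has the \emph{local maximum property in $O$} if no $C^2$ function $\psi$ has a local maximum relative to $Z$ at a point $x\in Z$ where $D^2\psi(x)\in\Gamma_k$.

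\begin{Theorem}\label{thm:singular}
Let $2\le k\le n-1$, and let $\Sigma$ be a relatively closed $k$-thin subset of an open set $\Omega\subset\R^n$. Let $u$ solve \eqref{eq:main} in $\Omega\setminus\Sigma$, where $f$ is smooth and positive. Let $Z$ be the closure in $\Omega$ of the singular set of $u$. Then:
\begin{itemize}
\item[(i)] $Z$ has the local maximum property in all of $\Omega$.
\item[(ii)] If $Z$ is nonempty, then it is not compact, and it cannot be covered by countably many $C^1$ submanifolds of dimension at most $n-k$.
\end{itemize}
\end{Theorem}

For $\Sigma=\emptyset$, this is a counterpart of Caffarelli's theorem \cite{C1} that the singular set of a solution of the Monge-Amp\`ere equation has no interior extreme points. The dimension in (ii) is optimal by Theorem \ref{thm:sharp}.

Near a point mass, no global hypothesis is needed. Let $\gamma=2-\frac nk$, and let
\[
\Phi(x)=\frac{|x|^\gamma}{\gamma}\quad(\gamma\ne0),\qquad \Phi(x)=\log|x|\quad(\gamma=0).
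\]
This function is $k$-convex, and $\mu_k[\Phi]=\binom nk\omega_n\delta_0$.

\begin{Theorem}\label{thm:pole}
Let $2\le k\le n-1$, let $f\in C^\infty(B_1)$ be nonnegative, and let $\Theta>0$. Let $u$ be $k$-convex in $B_1$ with $\mu_k[u]=f\ud x+\binom nk\omega_n\Theta^k\delta_0$. Then $u$ is smooth in a punctured neighborhood of the origin, and
\begin{equation}\label{eq:pole}
\lim_{x\to0}|x|^{j-\gamma}\,|D^j(u-\Theta\Phi)(x)|=0\qquad\text{for every }j\ge1 .
\end{equation}
\end{Theorem}

\begin{Corollary}\label{cor:masses}
Let $2\le k\le n-1$. Let $u$ be $k$-convex in $\Omega$ with $\mu_k[u]=f\ud x+\sum_{y\in Y}m_y\delta_y$, where $Y\subset\Omega$ is locally finite and the masses $m_y>0$ are arbitrary.
\begin{itemize}
\item[(i)] Suppose that $\Omega=\R^n$, that $f$ is smooth and positive, and that every component of every sublevel set $\{u<t\}$ is bounded. Then $u\in C^\infty(\R^n\setminus Y)$.
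\item[(ii)] Suppose that $\Omega$ is bounded, smooth and uniformly $(k-1)$-convex, that $Y$ is finite, and that $u$ attains smooth boundary values continuously. If $f\in C^\infty(\overline\Omega)$ is positive on $\overline\Omega$, then $u\in C^\infty(\overline\Omega\setminus Y)$. If $f\equiv0$, then $u\in C^{1,1}_{\rm loc}(\overline\Omega\setminus Y)$.
\end{itemize}
\end{Corollary}

Isolated singularities of the Monge-Amp\`ere equation were studied by J\"orgens \cite{J}, G\'alvez-Mart\'inez-Mira \cite{GMM} and Jin-Xiong \cite{JX}. Rakshit and Sen \cite{RS} recently considered singular measures on sets of low codimension. For $k<n$, weak solutions with measure data were constructed in \cite{TW2}. Labutin \cite{L} proved pointwise potential estimates and found the leading term at an isolated singularity. Harvey and Lawson \cite{HL} constructed Green's functions with several poles, continuous off the poles. Gao, Ma and Zhang \cite{GMZ} proved $C^{1,1}$ estimates for the homogeneous equation with one pole.

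Our main analytic tool is the Pogorelov estimate of Chou and Wang \cite{CW}. Mooney \cite{Mo2} combined it with explicit barriers to treat convex solutions for $k=2$; our barriers are perturbations of the solution itself. Sets defined by a local maximum property appear in the work of S{\l}odkowski \cite{S} and White \cite{W}. The threshold arises because the distance from a plane of codimension $c$ has Hessian in $\Gamma_k$ exactly when $c>k$. We do not know to what extent thinness can be replaced by a condition on Hausdorff measure.

Section \ref{sec:prelim} collects the estimates that we use. Section \ref{sec:max} contains the maximum principle and the removability theorem. The results stated above are proved in Section \ref{sec:proofs}.

\section{Pogorelov and potential estimates}\label{sec:prelim}

The cone $\Gamma_k$ is open and convex, contains the positive definite matrices, and satisfies $\overline\Gamma_k+\Gamma_k\subset\Gamma_k$. A matrix in $\overline\Gamma_k$ with $\sigma_k>0$ lies in $\Gamma_k$. There the matrix $\sigma_k^{ij}=\partial\sigma_k/\partial N_{ij}$ is positive definite.

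We use the following facts from \cite{TW1,TW2}. All $k$-convex functions are subharmonic, and the continuous ones are subharmonic on every $(n-k+1)$-plane. The class is closed under sums, maxima, mollification and $L^1_{\rm loc}$ limits. The measure $\mu_k$ is weakly continuous under $L^1_{\rm loc}$ convergence. If $u,v\in C(\overline D)$ are $k$-convex in a bounded open set $D$, then
\begin{align}
&\mu_k[u]\le\mu_k[v]\text{ in }D,\ \ u\ge v\text{ on }\partial D &&\Longrightarrow\quad u\ge v\text{ in }D,\label{eq:comp}\\
&u\le v\text{ in }D,\ \ u=v\text{ on }\partial D &&\Longrightarrow\quad \mu_k[v](D)\le\mu_k[u](D).\label{eq:mass}
\end{align}
For continuous $f\ge0$, the solutions and subsolutions of \eqref{eq:main} are the same as the $k$-convex viscosity solutions and subsolutions.

In a bounded, smooth, uniformly $(k-1)$-convex domain, the Dirichlet problem for \eqref{eq:main} with smooth boundary values has a solution that is smooth up to the boundary if $f$ is smooth and positive \cite{CNS,T}. It has a solution in $C^{1,1}$ of the closure if $f\ge0$ and $f^{1/k}\in C^{1,1}$ \cite{ITW}.

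\begin{Theorem}[Chou-Wang \cite{CW}]\label{thm:CW}
Let $v$ be a smooth solution of \eqref{eq:main} in a ball $B$, where $f$ is smooth and positive on $\overline B$.
\begin{itemize}
\item[(i)] On each compact subset of $B$, $|Dv|$ is bounded in terms of $n,k,f,\sup_B|v|$ and the subset.
\item[(ii)] If $w$ is smooth and $k$-convex, and $D\Subset B$ is a component of $\{v<w\}$, then $(w-v)^4|D^2v|\le C$ in $D$. The constant depends only on $n,k,f,B$ and $\sup_D(|Dv|+|Dw|)$.
\end{itemize}
\end{Theorem}

\begin{Lemma}\label{lem:criterion}
Let $u$ solve \eqref{eq:main} near a closed ball $\overline B$, with $f$ smooth and positive. Let $w$ be continuous and $k$-convex near $\overline B$, with $w<u$ on $\partial B$. Then $u$ is smooth in $B\cap\{u<w\}$.
\end{Lemma}

\begin{proof}
Fix $x_0\in B$ with $u(x_0)<w(x_0)$. After mollification we may assume that $w$ is smooth. Solve \eqref{eq:main} in $B$ with smooth boundary values converging uniformly to $u$. By \eqref{eq:comp}, the solutions $v_j$ converge uniformly to $u$. For large $j$, the sets $\{v_j<w\}$ therefore lie in a fixed compact subset of $B$. Theorem \ref{thm:CW} bounds $D^2v_j$ near $x_0$ independently of $j$. The equation is then uniformly elliptic there, and the Evans-Krylov and Schauder estimates bound all higher derivatives.
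\end{proof}

\begin{Lemma}\label{lem:uniform}
Let $v_j$ be $k$-convex in an open set, with $\mu_k[v_j]\le C_0\LL$. If $v_j$ converges in $L^1_{\rm loc}$ to a $k$-convex function $v$, then $v$ is continuous and the convergence is locally uniform.
\end{Lemma}

\begin{proof}
For $k>n/2$ this follows from the interior H\"older estimate for $k$-convex functions in terms of their $L^1$ norm \cite{TW2}. Let $k\le n/2$. Labutin \cite{L} proved that a $k$-convex function $h\le0$ in $B_{3R}(x)$ satisfies
\[
-h(x)\le C\inf_{B_R(x)}(-h)+C\int_0^{2R}\big(t^{2k-n}\mu_k[h](B_t(x))\big)^{1/k}\,\frac{\mathrm{d}t}{t},
\]
with $C=C(n,k)\ge1$. Taking $h=v_j-\sup_{B_{3R}(x)}v_j$ gives
\begin{equation}\label{eq:lab}
v_j(x)\ge C\sup_{B_R(x)}v_j-(C-1)\sup_{B_{3R}(x)}v_j-C'R^2 .
\end{equation}
By weak continuity the same inequality holds for $v$, so $v$ is finite everywhere.

Let $x_j\to x$. Hartogs' lemma and the mean value inequality give
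\[
\limsup_{j\to\infty}\sup_{B_{3R}(x_j)}v_j\le\sup_{B_{4R}(x)}v,\qquad \liminf_{j\to\infty}\sup_{B_R(x_j)}v_j\ge v(x).
\]
Let $j\to\infty$ and then $R\to0$. The first inequality gives $\limsup v_j(x_j)\le v(x)$. Together with \eqref{eq:lab}, the two inequalities give $\liminf v_j(x_j)\ge v(x)$. Thus $v_j(x_j)\to v(x)$ whenever $x_j\to x$. This also applies to the constant sequence $v$, and the lemma follows.
\end{proof}

\section{A maximum principle for the singular set}\label{sec:max}

We first consider solutions in an open set with no exceptional set.

\begin{Proposition}\label{prop:max}
Let $u$ solve \eqref{eq:main} in an open set, with $f$ smooth and positive, and let $Z$ be its singular set. Let $x_0\in Z$, and let $\psi\in C^2$ satisfy $D^2\psi(x_0)\in\Gamma_k$. Then neither $\psi$ nor $\psi-u$ has a local maximum relative to $Z$ at $x_0$.
\end{Proposition}

\begin{proof}
Suppose that $\phi=\psi-au$ has such a maximum, where $a\in\{0,1\}$. After subtracting $\varepsilon|x-x_0|^2$ from $\psi$, we may assume that the maximum is strict. Choose a small ball $B=B_r(x_0)$ with $D^2\psi\in\Gamma_k$ in $B_{2r}(x_0)$, and add a constant to $\psi$, so that
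\[
\phi(x_0)>0,\qquad \phi<0\quad\text{on }Z\cap\partial B .
\]
The compact set $\partial B\cap\{\phi\ge0\}$ is disjoint from $Z$. Hence there is a nonnegative $\eta\in C_c^\infty(B_{2r}(x_0)\setminus Z)$ with $\phi-\eta<0$ on $\partial B$. Note that $\eta(x_0)=0$.

Near the support of $\eta$, the function $u$ is smooth and $D^2u\in\Gamma_k$. Since $\Gamma_k$ is open, $(1-a\theta)u-\theta\eta$ is $k$-convex in $B_{2r}(x_0)$ for small $\theta>0$. Therefore so is
\[
w=(1-a\theta)u-\theta\eta+\theta\psi=u+\theta(\phi-\eta).
\]
We have $w<u$ on $\partial B$ and $w(x_0)>u(x_0)$. By Lemma \ref{lem:criterion}, $u$ is smooth near $x_0$. This contradicts $x_0\in Z$.
\end{proof}

The rest of this section concerns sets only.

\begin{Lemma}\label{lem:large}
Let $Z$ have the local maximum property, and let $S$ be a $C^1$ submanifold of dimension $d\le n-k$. Then no nonempty relatively open subset of $Z$ is contained in $S$.
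\end{Lemma}

\begin{proof}
Suppose that $0\in Z$ and that $Z\subset S$ near $0$. Choose coordinates $(x',z)\in\R^d\times\R^{n-d}$ in which $T_0S=\{z=0\}$. Since $n-d\ge k$, the Hessian of $\psi=|z|^2-\varepsilon|x'|^2$ lies in $\Gamma_k$ for small $\varepsilon>0$. On $S$ we have $|z|=o(|x'|)$. So $\psi$ has a local maximum relative to $Z$ at $0$, a contradiction.
\end{proof}

One dimension lower, there is a $k$-convex barrier with infinite slope along $S$. We build it from the regularized distance of David, Feneuil and Mayboroda \cite{DFM}.

\begin{Lemma}\label{lem:barrier}
Let $0\le d\le n-k-1$, let $S$ be the graph of a compactly supported function $g\in C^1(\R^d;\R^{n-d})$, and put $\delta=\dist(\cdot,S)$. There are constants $\beta\in(0,1)$ and $c,r_0>0$, and a continuous function $b$, with the following properties. The function $b$ vanishes on $S$, is smooth and positive off $S$, and satisfies
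\begin{equation}\label{eq:barrier}
D^2b-c\,\delta^{\beta-2}I\in\Gamma_k\qquad\text{in }\{0<\delta<r_0\}.
\end{equation}
\end{Lemma}

\begin{proof}
Consider the diagonal matrix $N_\beta$ with one entry $\beta-1$, with $n-d-1$ entries $1$, and with $d$ entries $0$. Since $n-d-1\ge k$, we have $N_1\in\Gamma_k$. Fix $\beta\in(0,1)$ with $N_\beta\in\Gamma_k$, and define
\[
b(x)=\Big(\int_{\R^d}|x-(y,g(y))|^{-d-1}\ud y\Big)^{-\beta}\qquad(x\notin S).
\]
For $d=0$ this means $b=\delta^\beta$. Since $g$ is Lipschitz, the integral is at least a constant multiple of $1/\delta$. So $b$ extends continuously by zero to $S$.

Suppose that \eqref{eq:barrier} fails for all $c,r_0$. Then there are points $x_j$ with $\delta_j=\delta(x_j)\to0$ and
\begin{equation}\label{eq:fail}
\delta_j^{2-\beta}D^2b(x_j)-j^{-1}I\notin\Gamma_k .
\end{equation}
Let $\bar x_j=(y_j,g(y_j))$ be a point of $S$ nearest to $x_j$. The function $b_j(x)=\delta_j^{-\beta}b(\bar x_j+\delta_jx)$ is given by the same formula as $b$, with $g$ replaced by
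\[
g_j(y)=\delta_j^{-1}\big(g(y_j+\delta_jy)-g(y_j)\big).
\]
The derivative $Dg$ is bounded and uniformly continuous. Along a subsequence, $g_j$ therefore converges locally uniformly to a linear map, whose graph we call $\Pi$. We may also assume that $p_j=(x_j-\bar x_j)/\delta_j\to p$, and then $\dist(p,\Pi)=1$.

For $x\in B_{1/2}(p)$ and large $j$, the integrands and their first three $x$-derivatives are bounded by $C(1+|y|)^{-d-1}$. Hence $b_j\to\kappa\dist(\cdot,\Pi)^\beta$ in $C^2$ near $p$, for some $\kappa>0$. The Hessian of this limit at $p$ is orthogonally conjugate to $\kappa\beta N_\beta\in\Gamma_k$. Since $D^2b_j(p_j)=\delta_j^{2-\beta}D^2b(x_j)$, this contradicts \eqref{eq:fail}.
\end{proof}

We can now prove that thin sets are removable for the local maximum property.

\begin{Theorem}\label{thm:removable}
Let $\Sigma$ be a relatively closed $k$-thin subset of $\Omega$. If $Z_0$ has the local maximum property in $\Omega\setminus\Sigma$, then its closure $Z$ in $\Omega$ has the local maximum property in $\Omega$.
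\end{Theorem}

\begin{proof}
\textbf{Step 1. Reduction to one graph.}

Let $F$ be the closure in $\Omega$ of the set of points at which the property fails for $Z$. Then $F\subset\Sigma$. Suppose that $F\neq\emptyset$.

The set $\Sigma$ is covered by countably many rotated copies of graphs as in Lemma \ref{lem:barrier}, and these graphs are closed. By Baire's theorem there are an open ball $B\subset\Omega$ and one such graph $S$ with
\[
\emptyset\ne F\cap B\subset S .
\]
Thus $Z$ has the local maximum property in $B\setminus S$. By Lemma \ref{lem:large}, $Z_0\setminus S$ is dense in $Z_0$. So $Z\setminus S$ is dense in $Z$. Let $b,\beta,c,r_0$ be given by Lemma \ref{lem:barrier}, and put $c_1=2^{\beta-3}c$.

\medskip
\textbf{Step 2. The set $Z$ leaves $S$ at a definite rate.}

Let $y\in Z\cap S\cap B$, and let $r>0$ satisfy $2r<r_0$ and $\overline{B_{2r}(y)}\subset B$. We claim that
\begin{equation}\label{eq:escape}
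b(x)\ge c_1r^\beta\quad\text{for some }x\in Z\cap\partial B_r(y).
\end{equation}
Take $x_j\in Z\setminus S$ with $x_j\to y$ and $|x_j-y|<r$, and set
\[
\psi_j(x)=b(x)-c_1r^{\beta-2}|x-x_j|^2 .
\]
In $B_r(x_j)$ we have $\delta\le2r$, and hence $2c_1r^{\beta-2}\le c\,\delta^{\beta-2}$ off $S$. By \eqref{eq:barrier}, $D^2\psi_j\in\Gamma_k$ in $B_r(x_j)\setminus S$.

The maximum of $\psi_j$ over $Z\cap\overline{B_r(x_j)}$ is positive, because $\psi_j(x_j)>0$. It is not attained on $S$, where $\psi_j\le0$. It is not attained in $B_r(x_j)\setminus S$, by the local maximum property. So it is attained at a point of $Z\cap\partial B_r(x_j)$, and there $b>c_1r^\beta$. Letting $j\to\infty$ proves \eqref{eq:escape}.

\medskip
\textbf{Step 3. Conclusion.}

Since $F\cap B\neq\emptyset$, some $\psi\in C^2$ has a local maximum relative to $Z$ at a point $x_0\in Z\cap B$ where $D^2\psi(x_0)\in\Gamma_k$. By Step 1, $x_0\in S$. We may assume that the maximum is strict. Choose a small closed ball $B'\subset B\cap\{\delta<r_0\}$, centered at $x_0$, on which $D^2\psi\in\Gamma_k$ and $\psi|_Z$ is maximal only at $x_0$.

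For small $\theta>0$, the maximum of $\psi+\theta b$ over $Z\cap B'$ is attained at an interior point $y$ of $B'$. Off $S$, the Hessian of this function lies in $\Gamma_k$. Hence $y\in S$. For small $r$, the point $x$ in \eqref{eq:escape} lies in $Z\cap B'$ and satisfies
\[
(\psi+\theta b)(x)\ge\psi(y)-Cr+\theta c_1r^\beta>\psi(y)=(\psi+\theta b)(y),
\]
since $\beta<1$. This contradiction shows that $F=\emptyset$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
Part (i) follows from Proposition \ref{prop:max} and Theorem \ref{thm:removable}.

Let $Z\ne\emptyset$. If $Z$ were compact, then $|x|^2$ would attain a maximum on it, contrary to (i). Suppose that $Z$ were covered by countably many submanifolds of dimension at most $n-k$. Each of them is a countable union of compact sets. By Baire's theorem, one of them would contain a nonempty relatively open subset of $Z$. This contradicts Lemma \ref{lem:large}.
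\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entire}]
Let $Z_0$ be the singular set of $u$ in $\R^n\setminus\Sigma$, and choose $\rho$ with $\Sigma\subset B_\rho$. Suppose that there is $x_0\in Z_0$ with $|x_0|>2\rho$. Put
\[
\psi=w+K(|x|-2\rho).
\]
Since $k\le n-1$, we have $D^2|x|\in\Gamma_k$. So $D^2\psi\in\Gamma_k$ away from the origin.

For large $K$, we have $(\psi-u)(x_0)>\max_{\partial B_\rho}(\psi-u)$. By \eqref{eq:growth}, $\psi-u\to-\infty$ at infinity. Hence $\psi-u$ attains its maximum over $Z_0\setminus B_\rho$ at a point with $|x|>\rho$. This contradicts Proposition \ref{prop:max}.

The closure of $Z_0$ is therefore compact. By Theorem \ref{thm:singular}(ii), it is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Following the approach of \cite{JTX1,JTX2} for $k=n$, we control the approximate solutions through the total mass of $\nu$, by means of \eqref{eq:mass}.

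\medskip
\textbf{Step 1. A family of subsolutions.}

Let $a=(\sigma_k^{ij}(D^2P))$, $s(x)=1+x^\top a^{-1}x$ and $h=-s^{-1/4}$. A direct computation gives
\[
a^{ij}h_{ij}\ge\Big(\frac n2-\frac54\Big)s^{-5/4}\ge\frac14s^{-5/4},\qquad |D^2h|\le Cs^{-5/4}.
\]
For a fixed small $\varepsilon>0$, it follows that $D^2P+\varepsilon D^2h\in\Gamma_k$ and $\sigma_k(D^2P+\varepsilon D^2h)\ge1+\frac\varepsilon8s^{-5/4}$. Put $P_\lambda(x)=P(x)+\varepsilon\lambda^2h(x/\lambda)$. Then $P_\lambda<P$, and $P_\lambda-P\to0$ at infinity. Moreover,
\[
\sigma_k(D^2P_\lambda)>1\ \text{ in }\R^n,\qquad \sigma_k(D^2P_\lambda)\ge1+c_0\ \text{ in }B_\lambda,
\]
with $c_0>0$ independent of $\lambda$. As $\lambda\to\infty$, $P_\lambda\to-\infty$ locally uniformly.

\medskip
\textbf{Step 2. Compactness.}

Let $m=\nu(\R^n)$. Let $\nu_j\ge0$ be mollifications of $\nu$ that converge weakly to $\nu$ and are supported in a fixed ball $B_\rho$. Let $v_j$ be the smooth solution of
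\[
\sigma_k(D^2v_j)=1+\nu_j\quad\text{in }B_j,\qquad v_j=P\quad\text{on }\partial B_j .
\]
Then $v_j\le P$. Fix $\lambda$ with $c_0|B_\lambda|>m$, and let $j>\lambda$. The set $D=\{v_j<P_\lambda\}$ is compactly contained in $B_j$. By \eqref{eq:mass},
\[
|D|+c_0|D\cap B_\lambda|\le\mu_k[P_\lambda](D)\le\mu_k[v_j](D)\le|D|+m .
\]
So $D$ does not contain $B_\lambda$, and $\sup_{B_\lambda}v_j\ge\inf_{B_\lambda}P_\lambda$. By the compactness of subharmonic functions, a subsequence converges in $L^1_{\rm loc}$ to a $k$-convex function $u$. By weak continuity, $\mu_k[u]=\LL+\nu$.

\medskip
\textbf{Step 3. Asymptotics and regularity.}

By Lemma \ref{lem:uniform}, the convergence is locally uniform outside $\overline{B_\rho}$. So there is $\lambda'$ with $P_{\lambda'}\le v_j$ on $\partial B_{2\rho}$ for all large $j$. By \eqref{eq:comp}, $P_{\lambda'}\le v_j\le P$ in $B_j\setminus B_{2\rho}$. Passing to the limit proves \eqref{eq:global}.

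Any solution of \eqref{eq:global} is continuous off $\operatorname{supp}\nu$, by Lemma \ref{lem:uniform}. It satisfies \eqref{eq:growth} with $w=P-\varepsilon'|x|^2$, which is $k$-convex for small $\varepsilon'>0$. Theorem \ref{thm:entire} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We solve a thin obstacle problem, as Mooney \cite{Mo1} does for $k=n$. Write $x=(x',z)\in\R^{n-k+1}\times\R^{k-1}$, and let $\alpha=2-\frac2k\in(1,2)$.

\medskip
\textbf{Step 1. A subsolution that vanishes on a disc.}

Consider the Pogorelov-type function $V=|z|^\alpha(1+|x'|^2)$; compare \cite{U,C2}. For $z\ne0$,
\[
D^2V[(\xi,\zeta),(\xi,\zeta)]\ge2|z|^\alpha|\xi|^2-4\alpha|x'||z|^{\alpha-1}|\xi||\zeta|+\alpha(\alpha-1)|z|^{\alpha-2}|\zeta|^2 .
\]
In a small ball $B_{2r}$, this is at least $c\,(|z|^\alpha|\xi|^2+|z|^{\alpha-2}|\zeta|^2)$. Hence
\[
\sigma_k(D^2V)\ge c^k|z|^{(k-1)(\alpha-2)+\alpha}=c^k .
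\]
No $C^2$ function touches $V$ from above on $\{z=0\}$. Therefore $V/c$ is a subsolution of $\sigma_k=1$ in $B_{2r}$.

Let $\binom nk\tau^k=1$. For $A>0$, define
\[
W(x)=\tau\int_{r/2}^{|x|}t\,(1+At^{-n})^{1/k}\ud t .
\]
For a radial function $v$,
\[
\sigma_k(D^2v)=\frac1n\binom nk t^{1-n}\big(t^{n-k}(v')^k\big)',\qquad t=|x| .
\]
So $W$ solves $\sigma_k=1$ off the origin. Since $n\ge3$, we have $W-P\to0$ at infinity, for $P=\frac\tau2|x|^2+C_0$ with a suitable constant $C_0$.

Choose $A$ so large that $W>V/c$ on $\partial B_r$. Set $\underline u=\max\{V/c,W\}$ in $B_r$, and $\underline u=W$ elsewhere. In $\overline{B_{r/2}}$ we have $W\le0$, and thus $\underline u=V/c$. So $\underline u$ is a continuous entire subsolution, and it vanishes on the closure of the disc
\[
\Delta=\{|x'|<r/2,\ z=0\}.
\]
Let $\Sigma$ be the $(n-k)$-sphere that bounds $\Delta$.

\medskip
\textbf{Step 2. The envelope.}

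Let $\mathcal S$ be the class of continuous entire subsolutions $v$ of $\sigma_k=1$ such that $v\ge\underline u$, $v\le0$ on $\Sigma$, and $v-P\to0$ at infinity. It contains $\underline u$ and is closed under maxima. By \eqref{eq:comp}, every $v\in\mathcal S$ satisfies $v\le P$. Every $v\in\mathcal S$ is subharmonic on the plane $\{z=0\}$, so $v=0$ on $\Delta$.

Let $u$ be the upper semicontinuous regularization of $\sup\mathcal S$. It is $k$-convex, and $\underline u\le u\le P$.

Let $B$ be a ball whose closure is disjoint from $\Sigma$. Replacing $v\in\mathcal S$ in $B$ by the solution with the same boundary values gives a larger element of $\mathcal S$. These replacements are locally equi-Lipschitz in $B$, by Theorem \ref{thm:CW}(i) and approximation. Hence $\sup\mathcal S$ is continuous in $B$, and it is the locally uniform limit of an increasing sequence of replacements. It follows that $u=\sup\mathcal S$ off $\Sigma$, and that $u$ solves $\sigma_k=1$ there.

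Thus \eqref{eq:global} holds with $\nu$ supported on $\Sigma$. On $\Delta$ we have $u=0$, while $u\ge|z|^\alpha/c$ nearby. Since $\alpha<2$, the function $u$ is not $C^2$ near any point of $\Delta$, and hence not near any point of $\overline\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pole}]
We also write $\Phi$ for the profile of $\Phi$ as a function of the radius.

\medskip
\textbf{Step 1. The blow-up limit.}

This step is a version of the B\^ocher-type argument in \cite{L}. The eigenvalues of $D^2\Phi$ are $|x|^{\gamma-2}(1-\frac nk,1,\dots,1)$, so $D^2\Phi\in\partial\Gamma_k$. The matrix $A=(\sigma_k^{ij}(D^2\Phi))$ has a positive radial eigenvalue. Its tangential eigenvalues are $\frac{n-k}{k(n-1)}$ times the radial one. Thus $A$ is positive definite, because $k<n$.

The matrix $A$ is an inner normal to the convex cone $\Gamma_k$ at $D^2\Phi$. Consequently, the operator $L=A^{ij}\partial_{ij}$ satisfies $L\Phi=0$ off the origin, and every $k$-convex function is a subsolution of $L$ there.

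Let $M(r)=\max_{\partial B_r}u$. By the maximum principle on balls and annuli, $M$ is a nondecreasing convex function of $\Phi(r)$. Its slope therefore has a limit $\theta\ge0$ as $r\to0$. Put
\[
U_r(x)=r^{-\gamma}\big(u(rx)-M(r)\big).
\]
For every $s>0$, we have $\max_{\partial B_s}U_r\to\theta(\Phi(s)-\Phi(1))$. Also $\max_{\partial B_1}U_r=0$. So every sequence $r\to0$ has a subsequence along which $U_r$ converges in $L^1_{\rm loc}(\R^n)$ to a $k$-convex function $U$.

The limit satisfies $U\le\theta(\Phi-\Phi(1))$ off the origin. By Hartogs' lemma, equality holds at a point of $\partial B_1$. The strong maximum principle for $L$ gives $U=\theta(\Phi-\Phi(1))$. Furthermore,
\[
\mu_k[U_r]=g_r\ud x+\binom nk\omega_n\Theta^k\delta_0,\qquad g_r(x)=r^nf(rx).
\]
Weak continuity now gives $\theta=\Theta$. By Lemma \ref{lem:uniform}, $U_r\to U=\Theta(\Phi-\Phi(1))$ locally uniformly off the origin as $r\to0$.

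\medskip
\textbf{Step 2. Smooth convergence.}

For a symmetric matrix $N$ and $s\ge0$, let $\G(N,s)$ be the unique $t\in\R$ with $N-tI\in\overline\Gamma_k$ and $\sigma_k(N-tI)=s$. The function $\G$ is continuous, and it is nondecreasing in $N$. Off the origin, $U_r$ is a viscosity solution of $\G(D^2U_r,g_r)=0$.

Fix $|x_0|=1$ and $B=B_{1/2}(x_0)$. Since $A$ is positive definite, the implicit function theorem shows that $\G$ is smooth and uniformly elliptic near $\{(D^2U(x),0):x\in\overline B\}$. We have $g_r\to0$ in $C^\infty(\overline B)$. By Schauder theory and the implicit function theorem in H\"older spaces, for small $r$ there are functions $V_r$ with
\[
\G(D^2V_r,g_r)=0\ \text{ in }B,\qquad V_r\to U\ \text{ in }C^{4,1/2}(\overline B).
\]

Savin's theorem \cite{Sa} concerns an elliptic operator $F(N,x)$ with $F(0,x)=0$ that is uniformly elliptic and of class $C^2$ for $|N|\le\delta_0$. It states that a viscosity solution with sufficiently small supremum norm is $C^{2,1/2}$ in the half ball, with norm at most $\delta_0$. The required smallness depends only on $n$, $\delta_0$, the ellipticity constants and the $C^2$ bound.

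For a fixed small $\delta_0$, these hypotheses hold uniformly in $r$ for
\[
F_r(N,x)=\G(D^2V_r(x)+N,g_r(x)).
\]
The solution $U_r-V_r$ tends to zero uniformly. So $U_r$ is bounded in $C^{2,1/2}(B_{1/4}(x_0))$, and its Hessian stays in the region where $\G$ is smooth and uniformly elliptic. Schauder estimates and interpolation give $U_r\to U$ in $C^\infty$ near $x_0$. Covering $\partial B_1$ and scaling back proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:masses}]
By Lemma \ref{lem:uniform}, $u$ is continuous off $Y$.

\medskip
\textbf{Step 1. Proof of (i).}

Let $Z$ be the singular set of $u$ in $\R^n\setminus Y$. By Theorem \ref{thm:pole}, $Z$ is closed in $\R^n$. Suppose that $x_0\in Z$, and let $D$ be the component of $\{u<u(x_0)+1\}$ containing $x_0$. Then $D$ is bounded, and $u\ge u(x_0)+1$ on $\partial D$. For small $\varepsilon>0$, the function $\varepsilon|x|^2-u$ attains its maximum over $Z\cap\overline D$ at a point of $D$. This contradicts Proposition \ref{prop:max}.

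\medskip
\textbf{Step 2. Proof of (ii).}

We modify $u$ near each point of $Y$, which we take to be the origin. By \eqref{eq:pole}, for small $\rho$ the function $u$ is smooth in $B_{2\rho}\setminus\{0\}$. There it increases strictly along rays, and $(\sigma_k^{ij}(D^2u))$ is positive definite. Moreover,
\[
u(0)<t_1:=\min_{\partial B_{\rho/2}}u .
\]
Indeed, $u(0)=-\infty$ if $\gamma\le0$, and $u$ is continuous if $\gamma>0$.

Fix $t_0\in(u(0),t_1)$. Let $\chi$ be constant for $t\le t_0$, equal to $t$ for $t\ge t_1$, and satisfy
\[
\chi'=\frac1{1+e^{q}},\qquad q(t)=\frac1{t-t_0}-\frac1{t_1-t},\qquad t_0<t<t_1 .
\]
Then $\chi$ is smooth and convex. The function $((\chi')^{k-1}\chi'')^{1/k}$ is also smooth, since it equals $\chi'\,(-q'(1-\chi'))^{1/k}$ on $(t_0,t_1)$.

In $B_{2\rho}$, the function $\chi(u)$ is smooth and $k$-convex. It is constant near the origin and equals $u$ outside $B_{\rho/2}$. It satisfies
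\[
\sigma_k(D^2\chi(u))=(\chi')^kf+(\chi')^{k-1}\chi''\,\sigma_k^{ij}(D^2u)u_iu_j .
\]
If $f\equiv0$, the $k$-th root of the right-hand side is smooth, and we replace $u$ by $\chi(u)$ in $B_{2\rho}$. If $f>0$, we replace $u$ by $\chi(u)+\varepsilon\eta|x|^2$, where $\eta\in C_c^\infty(B_\rho)$ equals $1$ near $\overline{B_{\rho/2}}$. For small $\varepsilon>0$, the Hessian of this function lies in $\Gamma_k$ throughout $B_{2\rho}$.

The modified function $\tilde u\in C(\overline\Omega)$ has the same boundary values as $u$, and it solves $\sigma_k(D^2\tilde u)=\tilde f$ in $\Omega$. If $f>0$, then $\tilde f$ is smooth and positive. If $f\equiv0$, then $\tilde f^{1/k}$ is smooth. By \eqref{eq:comp}, $\tilde u$ is the regular solution of the Dirichlet problem recalled in Section \ref{sec:prelim}. So $\tilde u\in C^\infty(\overline\Omega)$ in the first case and $\tilde u\in C^{1,1}(\overline\Omega)$ in the second. Since $\tilde u=u$ outside arbitrarily small balls around $Y$, the proof is complete.
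\end{proof}

\end{document}
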